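# The circular law for an arbitrary bounded variance profile, through optimal vaccination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic eigenvalue distribution of a non-Hermitian random matrix with independent centered entries whose variances form an arbitrary bounded profile. The profile need not be irreducible, and the entries need no moment beyond the second. This answers a question of Cook, Hachem, Najim and Renfrew.

The limit is given by a vaccination problem, in which the variances form the next-generation matrix. The proportion of eigenvalues in the disc of radius $\sqrt\ell$ is the proportion of the population left unvaccinated by the cheapest strategy with effective reproduction number at most $\ell$, for an explicit cost.

## 1. Introduction

### 1.1. Motivation

The circular law states that the eigenvalues of an $n\times n$ matrix with i.i.d. centered entries of variance $1/n$ become uniformly distributed on the unit disc. After a long series of works, surveyed in [4], Tao and Vu [19] proved it with no further assumption on the entries.

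The interaction matrices of food webs and neural networks are not homogeneous. Many pairs do not interact, and influence often runs in one direction only. One is thus led to matrices
$$X_{ij}=\sqrt{v_{ij}/n}\;\xi_{ij},\qquad 1\le i,j\le n,$$
where the $\xi_{ij}$ are i.i.d., centered, with variance one, and the *profile* $(v_{ij})$ is deterministic with values in $[0,1]$. In this article we find the asymptotic eigenvalue distribution for every such profile.

### 1.2. Eigenvalues and vaccination strategies

Read $V=(v_{ij}/n)$ as the next-generation matrix of an epidemic with $n$ groups. If a proportion $\eta_i$ of group $i$ is left unvaccinated, the effective reproduction number $R_e(\eta)$ is the spectral radius of $V\,\mathrm{diag}(\eta)$. For $\ell>0$, consider the problem
$$\begin{cases}\textbf{Minimize:} & \dfrac1n\displaystyle\sum_{i}(\eta_i-1-\ln\eta_i)\\[2mm] \textbf{subject to:} & \eta\in[0,1]^n,\quad R_e(\eta)\le \ell.\end{cases}\tag{1}$$
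We shall prove that the proportion of eigenvalues of $X$ with $|\lambda|^2\le\ell$ is asymptotically the mean of the optimal $\eta$. For $v_{ij}\equiv1$ the optimum is the uniform strategy $\eta\equiv\min(\ell,1)$, and we recover the circular law.

### 1.3. Literature on variance profiles

#### 1.3.1. On the limiting distribution

The self-consistent equations for this model go back to Girko [12]. Alt, Erdős and Krüger [2] proved a local law when the variances are bounded below, under moment and density assumptions. Results under two moments, such as Krishnapur's appendix to [19] and the work of Jain and Silwal [15], also need variances bounded below.

The closest work is that of Cook, Hachem, Najim and Renfrew [7, 8]. They allow vanishing variances and obtain a deterministic equivalent under two hypotheses: the entries have $4+\varepsilon$ moments, and the profile is *admissible*, which means that the solution of the regularized equations stays bounded on average. They verify admissibility for profiles that are bounded below, symmetric or robustly irreducible, and they ask whether the irreducibility assumption can be relaxed. Admissibility can fail even with two blocks, see Remark 4.4.

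Band matrices of sublinear width have been studied in [14, 16, 20], with the circular law as limit. Their profiles are unbounded in our normalization and are not considered here.

#### 1.3.2. On the least singular value

Cook [6] bounded the least singular value of $X-z$ for every bounded profile and $z\ne0$, under $4+\varepsilon$ moments. That bound does not control how many singular values are small, which is the role of admissibility in [7].

### 1.4. Main results

#### 1.4.1. The law attached to a kernel

Delmas, Dronnier and Zitt [9] studied vaccination for a kernel $\mathsf k$ on a probability space. Their key observation is that the set of strategies is weakly compact and that $R_e$ is weakly continuous, by collective compactness. This gives optimal strategies and their stability with no irreducibility assumption, which is what a general profile requires.

Let $\mathsf k:[0,1]^2\to[0,1]$ be a kernel with spectral radius $R_0$. Let $C(\eta)=\int(\eta-1-\ln\eta)$, and let $C_\star(\ell)$ be the least cost under the constraint $R_e(\eta)\le \ell$. The next theorem gathers Propositions 4.1 and 4.2.

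**Theorem 1.1** (The law of a kernel). *For every $\ell>0$ there is a unique optimal strategy $\eta_\ell$. The formula*
$$\mu_{\mathsf k}\big(|z|^2\le \ell\big)=\int_0^1\eta_\ell$$
*defines a rotation-invariant probability measure. Its support is the whole closed disc of radius $\sqrt{R_0}$, it has a density away from the origin, and it depends continuously on $\mathsf k$ for the cut norm.*

#### 1.4.2. Convergence of the eigenvalues

Let $\mu_{X}$ be the empirical measure of the eigenvalues of $X$, and let $\mu_V$ be the measure defined by Problem (1). Assumption 1, stated in Section 2.2, is the model of Section 1.1.

**Theorem 1.2** (Inhomogeneous circular law). *Under Assumption 1, for every bounded continuous $\varphi:\mathbb C\to\mathbb R$,*
$$\int\varphi\,d\mu_{X_n}-\int\varphi\,d\mu_{V_n}\longrightarrow0\quad\text{in probability.}$$
*If the profiles converge to a kernel $\mathsf k$ in cut distance, then $\mu_{X_n}$ converges weakly in probability to $\mu_{\mathsf k}$.*

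Weak compactness identifies the limit of a regularized determinant. To remove the regularization we prove two estimates, both uniform over profiles and valid under two moments. The first replaces admissibility, and the second replaces Cook's bound. They follow from Propositions 5.2 and 5.3.

**Theorem 1.3** (Small singular values). *Suppose Assumption 1 holds.*

(i) *For $z\neq0$ and $n^{-1/8}\le t\le1/2$, the expected number of singular values of $X_n-z$ below $t$ is $O(n/\ln^2t)$. The constant depends only on $|z|$ and the law of the entries.*

(ii) *For $r\in(0,1)$ there is $\nu$ such that*
$$\int_{r\le|z|^2\le1/r}\mathbb P\big(s_{\min}(X_n-z)\le n^{-\nu}\big)\,dz\longrightarrow0 .$$

#### 1.4.3. An illustrative example

**Example 1.4** (Two levels with little feedback). Split the indices into two halves. Take $v_{ij}=1$ for all $j$ when $i$ is in the first half, and $v_{ij}=1/4$ when both indices are in the second half. Fill the remaining block in any way, with total sum $o(n^2)$.

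For the limit kernel, $R_e(\eta)=\max(\bar\eta_1/2,\bar\eta_2/8)$, where $\bar\eta_1,\bar\eta_2$ are the means of $\eta$ on the two halves. The limit law is therefore the equal mixture of the uniform laws on the discs of radii $1/\sqrt2$ and $1/\sqrt8$, whatever the feedback.

### 1.5. Structure of the paper

Section 2 fixes the notation, and Section 3 collects topological and probabilistic tools. Section 4 studies the vaccination problem. Theorem 1.2 is proved in Section 5. The bound on the least singular value is postponed to Section 6.

## 2. Setting and notation

### 2.1. Kernels and strategies

Let $\Omega=[0,1]$ with Lebesgue measure. A *kernel* is a measurable function $\mathsf k:\Omega^2\to[0,1]$. Its integral operator $T=T_{\mathsf k}$ is compact on $L^2$. We write $\mathsf k_n\to\mathsf k$ when $\|T_{\mathsf k_n}-T_{\mathsf k}\|\to0$. By the Riesz–Thorin theorem, this is equivalent to convergence in cut norm.

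Let $\Delta$ be the set of measurable functions $\Omega\to[0,1]$. For bounded $\eta\ge0$, let $M_\eta$ be multiplication by $\eta$. Let $R_e(\eta)$ be the spectral radius of $TM_\eta$, and put $R_0=R_e(1)\le1$. Set
$$w_j(\eta)=\int_{\Omega^{j+1}}\eta(x_0)\prod_{i=1}^j\mathsf k(x_{i-1},x_i)\,\eta(x_i)\,dx .$$
For $\eta\in\Delta$ we have $\|(TM_\eta)^{j+2}\|\le w_j(\eta)\le\|(TM_\eta)^j\|$. By homogeneity, for every bounded $\eta\geq 0$,
$$R_e(\eta)=\lim_{j\to\infty} w_j(\eta)^{1/j}.\tag{2}$$
Thus $R_e$ is non-decreasing. The Cauchy–Schwarz inequality gives Kingman's inequality [17]:
$$R_e\big(\sqrt{\eta\eta'}\big)^2\le R_e(\eta)R_e(\eta').\tag{3}$$

### 2.2. Random matrices

**Assumption 1** (On the matrix model). *The variables $\xi_{ij}$ are independent copies of a fixed complex random variable $\xi$ with $\mathbb E\xi=0$ and $\mathbb E|\xi|^2=1$. For each $n$, the numbers $v_{ij}=v^{(n)}_{ij}\in[0,1]$ are deterministic.*

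We put $V_{ij}=v_{ij}/n$ and $X_{ij}=\sqrt{V_{ij}}\,\xi_{ij}$, and usually omit the index $n$. Given a partition of $\Omega$ into sets $\Omega_i$ of measure $1/n$, the *step kernel* $\mathsf k_n$ equals $v_{ij}$ on $\Omega_i\times\Omega_j$. Vectors are identified with step functions, on which $T_{\mathsf k_n}$ acts as $V$.

Averaging a strategy on each $\Omega_i$ preserves $R_e$ and does not increase $C$. The vaccination problem for $\mathsf k_n$ is therefore Problem (1), and $\mu_{V_n}=\mu_{\mathsf k_n}$. Convergence of the profiles in cut distance means that $\mathsf k_n\to\mathsf k$ for suitable partitions.

### 2.3. Resolvents

Fix $z\ne0$ and put $\ell=|z|^2$ and $Y=X-z$. For $t>0$, let
$$P=t^2(Y^*Y+t^2)^{-1},\qquad Q=t^2(YY^*+t^2)^{-1},\qquad K=(Y^*Y+t^2)^{-1}Y^*.$$
Then $0\le P,Q\le1$ and $\|K\|\le1/(2t)$. Moreover $P=1-KY$, $Q=1-YK$, and
$$H=\begin{pmatrix}t&-Y\\Y^*&t\end{pmatrix}\quad\text{satisfies}\quad H^{-1}=\begin{pmatrix}Q/t&K^*\\-K&P/t\end{pmatrix},\qquad\|H^{-1}\|\le\frac1t.\tag{4}$$
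Set $p_i=\mathbb EP_{ii}$, $q_i=\mathbb EQ_{ii}$ and $\bar p(t)=\frac1n\sum_i p_i=\frac1n\sum_i q_i$. The regularized determinant $\Lambda_n(t)=\frac1n\ln\det(Y^*Y+t^2)$ satisfies
$$\frac{d}{dt}\mathbb E\Lambda_n(t)=\frac{2\bar p(t)}t.\tag{5}$$
The symbol $\lesssim$ hides constants that depend only on the law of $\xi$ and on $|z|$, or on the parameters $r,\delta$ in Section 6.

## 3. Preliminary results

### 3.1. On the weak topology

**Lemma 3.1** (Compactness and continuity).

(i) *The set $\Delta$ is compact and sequentially compact for the weak topology of $L^2$, and $R_e$ is weakly continuous on it.*

(ii) *If $\mathsf k_n\to\mathsf k$, then $R_e[\mathsf k_n]\to R_e[\mathsf k]$ uniformly on $\Delta$.*

(iii) *Every sequence of profiles has a subsequence that converges in cut distance.*

*Proof.* Point (i) is [9, Lemma 3.1 and Theorem 4.2]. Point (iii) is the compactness theorem of Lovász and Szegedy [18], in its directed version [10].

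For (ii) we follow [9, Proposition 4.3]. Let $\eta_n\to\eta$ weakly. The images of the unit ball under the operators $T_{\mathsf k_n}M_{\eta_n}$ lie in one compact set, since $T_{\mathsf k_n}\to T$ in norm. These operators converge strongly to $TM_\eta$, since $T$ is compact. By Anselone's theorem [3], the spectral radii of a collectively compact, strongly convergent sequence converge to that of the limit; see [9, Lemma 3.2]. Hence $R_e[\mathsf k_n](\eta_n)\to R_e[\mathsf k](\eta)$. Uniformity follows from (i) by extracting subsequences. ∎

### 3.2. Removing a row

Let $y^*$ be the $i$-th row of $Y$. Let $P^{(i)}$ be the matrix $P$ computed after replacing this row by zero. It is independent of $y$.

**Lemma 3.2.**

(i) *We have $Q_{ii}=t^2/(t^2+y^*P^{(i)}y)$ and $y^*Py\le t^2$. The matrix $P^{(i)}-P$ is positive semi-definite, with trace at most $1$.*

(ii) *For a deterministic diagonal matrix $0\le D\le1$, the variances of $\operatorname{tr}DP$, $\operatorname{tr}DP^{(i)}$ and $\operatorname{tr}DQ$ are at most $n$. Also $\operatorname{Var}\Lambda_n(t)\le4(1+\ell)/(nt^2)$.*

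*Proof.* The Sherman–Morrison formula gives
$$P^{(i)}-P=\frac{P^{(i)}yy^*P^{(i)}}{t^2+y^*P^{(i)}y}.$$
Together with $Q_{ii}=1-y^*Py/t^2$, this proves (i). Removing the row changes $\operatorname{tr}DP$ by at most $1$, and $n\Lambda_n(t)$ by at most $\ln(1+\|y\|^2/t^2)\le2\|y\|/t$. Point (ii) follows from the Efron–Stein inequality, applied to the columns in the case of $Q$. ∎

### 3.3. Anti-concentration

Let $\xi'$ be an independent copy of $\xi$. Choose $\kappa\in(0,1)$ such that the event $\kappa\le|\xi-\xi'|/2\le1/\kappa$ has probability at least $\kappa$. On this event put $\xi^0=(\xi+\xi')/2$ and $\xi^1=(\xi-\xi')/2$. Elsewhere put $\xi^0=\xi$ and $\xi^1=0$. With an independent uniform sign $\varepsilon$, we get
$$\xi\overset{d}{=}\xi^0+\varepsilon\xi^1,\qquad|\xi^1|\le1/\kappa,\qquad\mathbb P(|\xi^1|\ge\kappa)\ge\kappa.\tag{6}$$

**Lemma 3.3** (Small balls). *There is $c\in(0,1)$, depending only on the law of $\xi$, with the following property. If at least $d\geq1$ of the complex numbers $h_j$ have modulus at least $\tau>0$, then for i.i.d. copies $\xi_j$ of $\xi$,*
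$$\sup_{u\in\mathbb C}\mathbb P\Big(\Big|\sum_jh_j\xi_j-u\Big|\le c\tau\Big)\le\min\Big(1-c,\frac1{c\sqrt d}\Big).$$

*Proof.* Use (6) and condition on all the $(\xi_j^0,\xi_j^1)$. The number $N$ of indices with $|h_j\xi^1_j|\ge\kappa\tau$ dominates a binomial variable with parameters $(d,\kappa)$. Either the real parts or the imaginary parts of at least $N/2$ of these terms have modulus at least $\kappa\tau/\sqrt2$. If $c\le\kappa/2$ and $N\ge1$, Erdős' Littlewood–Offord inequality [11] bounds the conditional probability by $\min(1/2,\sqrt{2/N})$. Now average over $N$. ∎

## 4. The Pareto frontier and the limit law

### 4.1. Optimal strategies

For $\ell>0$, let $C_\star(\ell)=\inf\{C(\eta):\eta\in\Delta,\ R_e(\eta)\le\ell\}$. The cost $C$ is unbounded and only lower semi-continuous, so the results of [9] on Pareto frontiers do not apply as stated. Their method does.

**Proposition 4.1** (Basic properties of the frontier).

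(i) *The infimum is attained at a unique $\eta_\ell$, and $R_e(\eta_\ell)=\min(\ell,R_0)$.*

(ii) *Let $F(\ell)=\int\eta_\ell$. Then $\ell C_\star'(\ell)=F(\ell)-1$. The function $F$ is strictly increasing on $(0,R_0]$ and equals $1$ for $\ell\ge R_0$. The ratio $F(\ell)/\ell$ is non-increasing.*

(iii) *There is a unique rotation-invariant probability measure $\mu_{\mathsf k}$ with $\mu_{\mathsf k}(|z|^2\le\ell)=F(\ell)$. Its support is the closed disc of radius $\sqrt{R_0}$. It has a density on $\mathbb C\setminus\{0\}$, and for $z\neq0$,*
$$\int\ln|z-w|^2\,\mu_{\mathsf k}(dw)=\ln|z|^2+C_\star(|z|^2).\tag{7}$$

*Proof.* (i) By Lemma 3.1, the feasible set is weakly compact. It contains the constant $\min(\ell,1)$, which has finite cost. The cost is convex, and lower semi-continuous on $L^2$ by Fatou's lemma, so it is weakly lower semi-continuous. A minimizer therefore exists. Uniqueness follows from (3) and the identity
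$$C\big(\sqrt{\eta\eta'}\big)=\frac{C(\eta)+C(\eta')}2-\frac12\int\big(\sqrt\eta-\sqrt{\eta'}\big)^2.\tag{8}$$
If $\ell\ge R_0$, then $\eta_\ell=1$. If $\ell<R_0$ and $R_e(\eta_\ell)<\ell$, then $\eta_\ell+\epsilon(1-\eta_\ell)$ is feasible for small $\epsilon>0$ by continuity. It is also cheaper, which is impossible.

(ii) By (3) and (8), the monotone function $g(x)=C_\star(e^x)$ is convex. It is strictly convex for $e^x\le R_0$, because the minimizers are then distinct by (i). For $\ell'>0$, the strategy $\min(1,\ell'\eta_\ell/\ell)$ is feasible at level $\ell'$ and costs at most $C(\ell'\eta_\ell/\ell)$. Hence
$$C_\star(\ell')+\ln\ell'\le C_\star(\ell)+\ln\ell+(\ell'-\ell)F(\ell)/\ell.$$
The convex function $g$ is thus touched from above at each point by a smooth function. It is therefore differentiable, with $g'(\ln\ell)=F(\ell)-1$. The same inequality shows that $C_\star+\ln$ is concave, with derivative $F(\ell)/\ell$. This proves (ii).

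(iii) By (ii), $F$ is non-decreasing and locally Lipschitz on $(0,\infty)$. This gives the measure, with an atom $F(0+)$ at the origin, as well as its support and its density. By rotation invariance, the left-hand side of (7) equals
$$\int\ln\max(\ell,|w|^2)\,\mu_{\mathsf k}(dw)=\ln\ell+\int_\ell^\infty(1-F(s))\frac{ds}s=\ln\ell+C_\star(\ell).\qquad∎$$

**Proposition 4.2** (Stability). *If $\mathsf k_n\to\mathsf k$, then $\mu_{\mathsf k_n}\to\mu_{\mathsf k}$ weakly.*

*Proof.* By Lemma 3.1, $\epsilon_n=\sup_\Delta|R_e[\mathsf k_n]-R_e[\mathsf k]|$ tends to $0$. For $\ell>\epsilon_n$ we have
$$C_\star[\mathsf k](\ell+\epsilon_n)\le C_\star[\mathsf k_n](\ell)\le C_\star[\mathsf k](\ell-\epsilon_n).$$
So the convex functions $g$ of the previous proof converge pointwise. Their derivatives then converge, and so do the functions $F$. ∎

### 4.2. A penalized problem

Let $\chi(\theta)=\sum_{j\ge0}w_j(\theta)$, the mean size of a linearized outbreak. By (2), $R_e(\theta)<1$ implies $\chi(\theta)<\infty$, and $\chi(\theta)<\infty$ implies $R_e(\theta)\le1$. For fixed $\ell>0$ and $t>0$, define
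$$\Phi(t)=\ln\ell+\inf_{\eta\in\Delta}\big\{C(\eta)+t^2\chi(\eta/\ell)\big\}.$$
This is a finite concave function of $t^2$, hence locally Lipschitz.

**Proposition 4.3.**

(i) *We have $\Phi(t)\to\ln\ell+C_\star(\ell)$ as $t\to0$, and $\Phi(t)-\ln t^2\to0$ as $t\to\infty$.*

(ii) *Let $a,b$ be bounded non-negative functions such that*
$$a=t+T(\theta a),\qquad b=t+T^*(\theta b),\qquad\theta=\frac1{\ell+ab}.\tag{9}$$
*If $\Phi$ is differentiable at $t$, then $\Phi'(t)=2\int\theta a$.*

*Proof.* (i) A finite penalty forces $R_e(\eta)\le\ell$, so $\Phi(t)\ge\ln\ell+C_\star(\ell)$. The strategies $(1-\epsilon)\eta_\ell$ have finite penalty, and their costs tend to $C_\star(\ell)$ as $\epsilon\to0$. This gives the first limit.

Since $\chi(\theta)\ge\int\theta$, we have $\Phi(t)\ge\ln t^2$. For large $t$, the constant strategy $\ell/t^2$ gives $\Phi(t)\le\ln t^2+O(t^{-2})$.

(ii) We have $a\ge t$ and $TM_\theta a\le(1-t/\|a\|_\infty)a$. Iterating (9) therefore gives $a=t\sum_j(TM_\theta)^j1$. Likewise $b=t\sum_j(T^*M_\theta)^j1$. In particular $t\chi(\theta)=\int\theta a$.

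We claim that $\eta=\ell\theta$ attains the infimum. Any strategy of finite cost can be written $\eta e^u$ with $u$ integrable. Apply $e^s\ge1+s$ in $C$ and in each $w_j$:
$$C(\eta e^u)\ge C(\eta)+\int u\,(\ell\theta-1),\qquad t^2\chi(\theta e^u)\ge t^2\chi(\theta)+\int u\,\theta ab.$$
The two linear terms cancel, since $\theta(\ell+ab)=1$. This proves the claim. It follows that $\Phi(s)\le\Phi(t)+(s^2-t^2)\chi(\theta)$ for all $s>0$, whence $\Phi'(t)=2t\chi(\theta)$. ∎

**Remark 4.4** (Admissibility can fail). Equations (9) are the regularized master equations of [7], and admissibility requires $\int\theta a=\int\theta b$ to stay bounded as $t\to0$. Take Example 1.4 with no feedback and $\ell<1/8$, and index the values on the two halves by $1$ and $2$. Then (9) gives
$$t(a_1-b_1)=\tfrac12\theta_2a_2b_1,\qquad\theta_1<2,\qquad\theta_2<8.$$
Under admissibility $a$ and $b$ would be bounded, so $a_2b_1$ would tend to $0$. Then $\theta_1$ or $\theta_2$ would tend to $1/\ell>8$ along a subsequence, a contradiction.

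## 5. Convergence of the eigenvalues

### 5.1. The regularized determinant

**Proposition 5.1.** *Suppose Assumption 1 holds and $\mathsf k_n\to\mathsf k$. For $z\ne0$ and $t>0$, we have $\Lambda_n(t)\to\Phi(t)$ in probability.*

*Proof.* *Step 1: approximate equations.* Fix $i$. Let $\hat P,\hat Q,\hat K$ be computed from $Y$ with row and column $i$ deleted. Let $x^*$ and $x'$ be row $i$ and column $i$ of $X$, without the diagonal entry. Taking the Schur complement of the two indices attached to $i$ in (4) gives
$$P_{ii}=\frac{t\alpha}{\alpha\beta+|\zeta|^2},\qquad Q_{ii}=\frac{t\beta}{\alpha\beta+|\zeta|^2},$$
where
$$\alpha=t+\frac{x^*\hat Px}t,\qquad\beta=t+\frac{x'^*\hat Qx'}t,\qquad\zeta=X_{ii}-z-x^*\hat Kx'.$$

The following estimates are uniform in $i$, for fixed $t$.

- By independence, $\mathbb E|\zeta+z|^2=O(1/n)$.
- The off-diagonal part of $x^*\hat Px$ has second moment at most $2/n$.
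- Its diagonal part differs from $\sum_{j\neq i}V_{ij}\hat P_{jj}$ by $o(1)$ in $L^1$, by the weak law of large numbers with bounded weights.
- The matrix $P-(\hat P\oplus1)$ has rank at most $4$ and norm at most $1$. So, by Lemma 3.2, $\sum_{j\neq i}V_{ij}\hat P_{jj}=(Vp)_i+o(1)$ in $L^1$.

The same argument applies to $\beta$. Put $a^n=t+Vp/t$, $b^n=t+V^\top q/t$ and $\theta^n=1/(\ell+a^nb^n)$. Since $P_{ii}$ and $Q_{ii}$ are bounded, we obtain, uniformly in $i$,
$$p_i=t\theta^n_ia^n_i+o(1),\qquad q_i=t\theta^n_ib^n_i+o(1).\tag{10}$$

*Step 2: weak limits.* We argue as in [9, Lemma 8.3]. The step functions $p$ and $q$ belong to $\Delta$, so every subsequence has a further subsequence along which they converge weakly. Since $T_{\mathsf k_n}\to T$ in norm and $T$ is compact, $a^n$ and $b^n$ then converge strongly in $L^2$. Their limits $a,b$ take values in $[t,t+1/t]$.

By (10), the weak limits of $p$ and $q$ are $t\theta a$ and $t\theta b$. Thus $(a,b)$ solves (9). Proposition 4.3 now shows that $\bar p(t)\to t\Phi'(t)/2$ for almost every $t$, along the whole sequence.

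*Step 3: integration.* By (5) and dominated convergence, $\mathbb E\Lambda_n(s)-\mathbb E\Lambda_n(t)\to\Phi(s)-\Phi(t)$ for all $s,t>0$. Moreover $0\le\mathbb E\Lambda_n(s)-\ln s^2\le(1+\ell)/s^2$. Letting $s\to\infty$ and using Proposition 4.3(i), we get $\mathbb E\Lambda_n(t)\to\Phi(t)$. The variance tends to zero by Lemma 3.2. ∎

### 5.2. The number of small singular values

The vectors $p$ and $q$ describe where the right and left almost-null vectors of $Y$ live. We show that they cannot both be large at the same index. Their difference is the divergence of a flow, and we then find a cut that carries little flow.

**Proposition 5.2.** *Under Assumption 1, for $z\neq0$ and $n^{-1/8}\le t\le1/2$, we have $\bar p(t)\lesssim1/\ln^2t$.*

This implies Theorem 1.3(i), as at most $2\operatorname{tr}P$ singular values lie below $t$.

*Proof.* *Step 1: $p_iq_i\lesssim t^2$.* Let $x^*$ now be the whole $i$-th row of $X$, so that $\bar ze_i=x-y$. Put $A=P^{(i)}$. By Lemma 3.2,
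$$\ell P_{ii}\le2x^*Px+2y^*Py\le2x^*Ax+2t^2.$$
Taking expectations gives
$$\ell p_i\le2\big((Vp)_i+1/n+t^2\big).\tag{11}$$

Next decompose the entries of row $i$ as in (6), and condition on everything except their signs. Then $y=y_0+\sum_j\varepsilon_jh_je_j$, with $|h_j|^2=V_{ij}|\xi^1_{ij}|^2\le1/(\kappa^2n)$. The variable $Z=y^*Ay$ has conditional mean
$$\mathcal M=y_0^*Ay_0+W,\qquad\text{where}\quad W=\sum_j|h_j|^2A_{jj}.$$
Since $A^2\le A$, its conditional variance is at most
$$4\sum_j|h_j|^2|(Ay_0)_j|^2+2\sum_{j\ne k}|h_j|^2|h_k|^2|A_{jk}|^2\le\frac{4\mathcal M}{\kappa^2n}.$$
By Chebyshev's inequality, the conditional mean of $Q_{ii}=t^2/(t^2+Z)$ is $\lesssim(t^2+1/n)/\mathcal M$. As $W\le\mathcal M$, we get $\mathbb E[Q_{ii}W]\lesssim t^2+1/n$.

On the other hand, $\mathbb EW\ge\kappa^3(Vp)_i$. Conditioning on $A$ and using Lemma 3.2 gives $\operatorname{Var}W\lesssim1/n$. Therefore $q_i(Vp)_i\lesssim t^2+n^{-1/2}\lesssim t^2$. Combined with (11), this proves the claim.

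*Step 2: the flow.* For $i\ne j$, let $f_{ij}=\operatorname{Re}\mathbb E[X_{ij}K_{ji}]$. The identities $P=1-KY$ and $Q=1-YK$ give
$$q_i-p_i=\sum_{j\ne i}(f_{ji}-f_{ij}).\tag{12}$$
Write $w=X_{ij}$, and mark with a superscript $0$ the matrices obtained by setting this entry to zero. They are independent of $w$. Put
$$\alpha=wK^0_{ji},\qquad\beta=|w|^2P^0_{jj}Q^0_{ii}/t^2.$$
The rank-two determinant formula and (4) give $\det H=\big(|1+\alpha|^2+\beta\big)\det H^0$. Since $\det H=\det(Y^*Y+t^2)$, we have $\partial_w\ln\det H=K_{ji}$. Hence, for $|\alpha|\le1/2$,
$$wK_{ji}=\frac{\alpha(1+\bar\alpha)+\beta}{|1+\alpha|^2+\beta}=\frac{\alpha}{1+\alpha}+\frac{\omega}{1+\alpha},\qquad\omega=\frac\beta{|1+\alpha|^2+\beta}\in[0,4\beta].$$
In this case $0\le\operatorname{Re}\frac1{1+\alpha}\le2$ and $|\frac\alpha{1+\alpha}-\alpha|\le2|\alpha|^2\le|w||\alpha|/t$. If instead $|\alpha|>1/2$, then $|wK_{ji}-\alpha|\le|w|/t\le2|w||\alpha|/t$. In both cases,
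$$-\frac{2|w|^2|K^0_{ji}|}t\le\operatorname{Re}(wK_{ji}-\alpha)\le8\beta+\frac{2|w|^2|K^0_{ji}|}t.$$
Since $\mathbb E\alpha=0$ and $\mathbb E|w|^2\le1/n$, we obtain
$$-e_{ij}\le f_{ij}\le\frac8{nt^2}\mathbb E\big[P^0_{jj}Q^0_{ii}\big]+e_{ij},\qquad e_{ij}=\frac2{nt}\mathbb E|K^0_{ji}|.\tag{13}$$

*Step 3: the flow through a cut.* By (4), $\|K-K^0\|\le|w|/t^2$, while $\|P-P^0\|$ and $\|Q-Q^0\|$ are at most $|w|/t$. Also $\mathbb E|w|\le n^{-1/2}$ and $\sum_{i,j}|K_{ji}|\le n^{3/2}/t$. It follows that
$$\frac1n\sum_{i\neq j}e_{ij}\le\frac4{t^3\sqrt n},\qquad\mathbb E\big[P^0_{jj}Q^0_{ii}\big]\le\mathbb E[P_{jj}Q_{ii}]+\frac2{t\sqrt n}.$$
For a deterministic set $S$ of indices, write $p(S)=\frac1n\sum_{j\in S}p_j$, and define $q(S)$ likewise. Sum (12) over $S$. Use the upper bound in (13) for the flow entering $S$ and the lower bound for the flow leaving it. By Lemma 3.2, the covariance of $\sum_{S}P_{jj}$ and $\sum_{S^c}Q_{ii}$ is at most $n$. Since $t^{-3}n^{-1/2}\le t$, we get
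$$q(S)-p(S)\lesssim t^{-2}p(S)\,q(S^c)+t.$$
Consequently,
$$\bar p(t)\lesssim p(S)+q(S^c)+t^{-2}p(S)\,q(S^c)+t.\tag{14}$$

*Step 4: choice of the cut.* For $s>0$, let
$$S=\{j:p_j\le s\},\qquad\phi(s)=\frac1n\sum_j\min\Big(\frac{p_j}s,\frac s{p_j}\Big)\le1.$$
Then $p(S)\le s\phi(s)$, and $q(S^c)\lesssim t^2\phi(s)/s$ by Step 1. As $\int_0^\infty\phi(s)\,ds/s=2$, some $s\in[t^{3/2},t^{1/2}]$ satisfies $\phi(s)\le2/|\ln t|$. For this $s$, (14) gives $\bar p(t)\lesssim\sqrt t+1/\ln^2t$. ∎

### 5.3. Proof of the circular law

The following result, which is Theorem 1.3(ii), is proved in Section 6.

**Proposition 5.3** (Least singular value). *Suppose Assumption 1 holds and let $r\in(0,1)$. There is $\nu>0$ such that the events $G_{n,z}=\{s_{\min}(X_n-z)>n^{-\nu}\}$ satisfy*
$$\int_{r\le|z|^2\le1/r}\mathbb P(G_{n,z}^c)\,dz\longrightarrow0.$$

*Proof of Theorem 1.2.* Suppose first that $\mathsf k_n\to\mathsf k$. Put $u_n(z)=\Lambda_n(0)=\frac1n\ln|\det(X_n-z)|^2$, and let $u(z)$ be the right-hand side of (7).

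Fix $z$ with $r\le|z|^2\le1/r$, and let $t_n=n^{-1/8}$. For $t_n\le t\le1/2$, Proposition 5.2 and (5) give
$$\mathbb E[\Lambda_n(t)-\Lambda_n(t_n)]\lesssim1/|\ln t|.$$
Apply the inequality $\ln(1+x)\le\frac x{1+x}(1+\ln(1+x))$ to $x=t_n^2/s^2$, for each singular value $s$ of $Y$. On $G_{n,z}$ this gives
$$0\le\Lambda_n(t_n)-\Lambda_n(0)\le\big(1+\ln(1+n^{2\nu})\big)\,\tfrac1n\operatorname{tr}P(t_n).$$
The right-hand side has expectation $O(1/\ln n)$, again by Proposition 5.2.

Now let $n\to\infty$ and then $t\to0$, using Propositions 5.1 and 4.3(i). We find that $(u_n(z)-u(z))\mathbf 1_{G_{n,z}}\to0$ in probability. By Proposition 5.3, and since $r$ is arbitrary, $u_n\to u$ in measure for $\mathbb P\otimes dz$ on every disc $D$.

We have $\int_D\ln^2|\lambda-z|\,dz\le c_D(1+|\lambda|^2)$ for a constant $c_D$, and the eigenvalues satisfy $\sum_j|\lambda_j|^2\le\|X\|_{\rm HS}^2$. Hence $\mathbb E\int_Du_n^2$ is bounded, and the convergence holds in $L^1(\mathbb P\otimes dz)$. For smooth $\varphi$ with compact support, it follows that, in probability,
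$$\int\varphi\,d\mu_{X_n}=\frac1{4\pi}\int u_n\,\nabla^2\varphi\;\longrightarrow\;\frac1{4\pi}\int u\,\nabla^2\varphi=\int\varphi\,d\mu_{\mathsf k}.$$
As $\mu_{\mathsf k}$ is a probability measure, this extends to bounded continuous $\varphi$.

For arbitrary profiles, Lemma 3.1(iii) shows that every subsequence has a further subsequence along which $\mathsf k_n$ converges to some $\mathsf k$. Along it, $\mu_{X_n}\to\mu_{\mathsf k}$ by the above, and $\mu_{V_n}\to\mu_{\mathsf k}$ by Proposition 4.2. ∎

## 6. Technical proofs

We prove Proposition 5.3. The overall scheme, a regularity partition followed by Schur complements, is due to Cook [6]. He controls the sparse part of the matrix through operator norms, which requires more than four moments. We use instead the second moment of the characteristic polynomial, an idea from [5, 13]. Lemma 6.1 is a variant of Cook's theorem on super-regular profiles. We include a proof, which ends with the distance argument of Rudelson and Vershynin [21].

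### 6.1. Dense blocks

Let $\delta\in(0,1)$. A bipartite graph $\Gamma\subset[m]\times[m]$ is *$\delta$-dense* if it satisfies two conditions:

- every row and every column has at least $\delta m$ neighbors;
- every rectangle $I\times J$ with $|I|,|J|\ge\delta m/4$ contains at least $\delta|I||J|$ edges.

**Lemma 6.1.** *Let $B=M+(a_{ij}\xi_{ij})$ be an $m\times m$ matrix, where $M$ and $a_{ij}\geq0$ are deterministic and $a_{ij}\ge1$ on a $\delta$-dense graph. Uniformly in $M$, in $(a_{ij})$ and in $L\ge m$,*
$$\mathbb P\big(s_{\min}(B)\le L^{-29},\ \|B\|\le L\big)\lesssim m^{-1/2}.$$

*Proof.* We may assume that $m$ is large. Let $c$ be the constant of Lemma 3.3. For a small $c_1\in(0,\delta/4)$, put
$$k_0=0,\qquad k_1=\lfloor c_1m\rfloor,\qquad k_2=\lfloor\delta m/4\rfloor,\qquad k_3=\lfloor(1-\delta/2)m\rfloor.$$
Let $\mathcal G_j$ be the event that $\|B\|\le L$ and that $\|Bv\|\ge L^{-4j}\|v\|$ for all $v$ with at most $k_j$ non-zero coordinates. Put $\tau_j=L^{-4j-2}$.

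*Step 1: spreading.* On $\mathcal G_j$, a unit vector $v$ with $\|Bv\|\le L^{-4j}/4$ has more than $k_j$ coordinates of modulus at least $\tau_j$. Indeed, let $v'$ be the restriction of $v$ to these coordinates. Then $\|v-v'\|\le\sqrt m\,\tau_j\le L^{-4j-1}/4$. So $\|v'\|\ge3/4$ and $\|Bv'\|\le L^{-4j}/2$, and $v'$ must have more than $k_j$ non-zero coordinates.

*Step 2: candidate vectors.* For $|J|=k$ and $|I|=k-1$, choose a unit vector $v_{I,J}$ supported on $J$ and annihilated by the rows in $I$, as a measurable function of these rows. We claim that for every $J$ there is an $I$ with
$$\|Bv_{I,J}\|\le m\,s_{\min}(B_{[m]\times J}).\tag{15}$$
If $B_{[m]\times J}$ has rank less than $k$, take rows that span its row space. Otherwise take $k-1$ of its rows with maximal volume.

For $i\notin I$, the number $d_i=|(Bv_{I,J})_i|$ is the distance from row $i$ of $B_{[m]\times J}$ to the span of the chosen rows. By maximality, each row of the square matrix $B_{(I\cup\{i\})\times J}$ is at distance at least $d_i$ from the span of its other rows. The least singular value of this square matrix is thus at least $d_i/\sqrt k$. It is also at most $s_{\min}(B_{[m]\times J})$, and (15) follows.

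*Step 3: growth of the support.* Suppose that $\mathcal G_j$ holds and $\mathcal G_{j+1}$ fails, for some $j\le2$. By (15), some $v=v_{I,J}$ with $|J|=k_{j+1}$ satisfies $\|Bv\|\le mL^{-4j-4}\le c\tau_j$. By Step 1, the set $J'$ of its coordinates of modulus at least $\tau_j$ has more than $k_j$ elements. By $\delta$-density:

- for $j=0$, at least $\delta m$ rows have a neighbor in $J'$;
- for $j=1$, at least $\delta m/2$ rows have $\delta|J'|/2$ or more neighbors in $J'$;
- for $j=2$, at least $(1-\delta/4)m$ rows have $\delta|J'|$ or more neighbors in $J'$.

In each case at least $\delta m/4$ of these rows lie outside $I$. Given the rows in $I$, the vector $v$ is fixed and the other rows are independent. Lemma 3.3 and a union bound over $(I,J)$ give
$$\mathbb P(\mathcal G_0\setminus\mathcal G_1)\le\binom m{k_1}^2(1-c)^{\delta m/4},\qquad\mathbb P(\mathcal G_j\setminus\mathcal G_{j+1})\le4^m\,O(m^{-1/2})^{\delta m/4}\quad(j=1,2).$$
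For small $c_1$, all three bounds are exponentially small in $m$. The same holds for $B^*$.

*Step 4: conclusion.* Suppose that $\mathcal G_3$ holds for both $B$ and $B^*$, and that $\|B^*u\|\le L^{-29}$ for a unit vector $u$. By Step 1, more than $m/2$ indices $i$ satisfy $|u_i|\ge\tau_3=L^{-14}$.

Let $v^i$ be a unit vector annihilated by all the rows other than $i$, chosen as a function of these rows. For each of the above indices,
$$\|Bv^i\|=|(Bv^i)_i|=\frac{|u^*Bv^i|}{|u_i|}\le L^{-15}\le c\tau_3.$$
By Step 1, $v^i$ then has at least $\delta m/2$ coordinates of modulus at least $\tau_3$ among the neighbors of $i$. For fixed $i$, Lemma 3.3 shows that these two properties hold together with probability $\lesssim m^{-1/2}$. Markov's inequality, applied to the number of such $i$, ends the proof. ∎

### 6.2. Splitting the profile

In the language of Section 1.2, the next lemma vaccinates a bounded number of dense blocks and leaves a subcritical population.

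**Lemma 6.2.** *Let $r\in(0,1)$. There are $\delta,c_2,\lambda>0$ such that, for large $n$ and every profile, one can find a partition $[n]=R\cup I_1\cup\dots\cup I_N$ and a permutation $\pi$ of $[N]$ with the following properties.*

(i) *The sets $I_a$ have a common size $m\ge c_2n$. The graph $\Gamma=\{(i,j):v_{ij}\ge\delta\}$ is $\delta$-dense on each $I_a\times I_{\pi(a)}$.*

(ii) *The restriction $V_R$ of $V$ to $R\times R$ satisfies $\|DV_RD^{-1}\|_{\rm HS}\le r/2$ for some diagonal matrix $1\le D\le e^\lambda$.*

*Proof.* Choose $\lambda$ large and then $\delta$ small, so that $1/(2\lambda)+5\delta e^{2\lambda}\le r^2/4$. Put $\epsilon=\delta/20$.

The directed regularity lemma [1] partitions $[n]$ into a set of size at most $\epsilon n$ and clusters of a common size $m_0$. The number of clusters lies between $1/\epsilon$ and a constant depending on $\epsilon$. All but a proportion $\epsilon$ of the ordered pairs of distinct clusters are *regular*: the density of $\Gamma$ between subsets of size at least $\epsilon m_0$ is within $\epsilon$ of the density of the pair.

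Draw an arrow for each regular pair of density at least $3\delta$. Choose a maximal family of disjoint directed cycles of arrows. It defines the permutation $\pi$ on the clusters it covers.

In a covered cluster, fewer than $\epsilon m_0$ vertices have less than $2\delta m_0$ out-neighbors in the next cluster. The same holds for in-neighbors in the previous cluster. Discard exactly $\lceil2\epsilon m_0\rceil$ vertices from each covered cluster, including all of these. The resulting sets $I_a$ satisfy (i).

Let $R$ consist of all the other vertices. The uncovered clusters carry no cycle of arrows. We can therefore label $R$ by $1,\dots,|R|$ so that these clusters are intervals and every arrow between them points forward.

Consider an edge $(i,j)$ of $\Gamma$ in $R\times R$ with $i\ge j$. It touches an exceptional or discarded vertex, or lies inside a cluster, or belongs to an irregular pair, or belongs to a pair of density below $3\delta$. There are at most $(8\epsilon+\epsilon+\epsilon+3\delta)n^2\le4\delta n^2$ such edges. Hence $\sum_{i\ge j}V_{ij}^2\le5\delta$ on $R$. With $D_{ii}=e^{\lambda i/n}$, we get
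$$\|DV_RD^{-1}\|_{\rm HS}^2\le\frac1n\sum_{d\ge1}e^{-2\lambda d/n}+5\delta e^{2\lambda}\le\frac{r^2}4.\qquad∎$$

### 6.3. Proof of Proposition 5.3

Take the partition given by Lemma 6.2.

*Step 1: the subcritical part.* Let $|w|^2\le1/r$. Expand $f(w)=\det(1-wX_R)$ over families of disjoint directed cycles in $R$. Distinct terms involve distinct sets of independent centered entries, so they are orthogonal. Therefore
$$\mathbb E|f(w)|^2\le\exp\Big(\sum_{k\ge1}\frac{|w|^{2k}}k\operatorname{tr}V_R^k\Big)\lesssim1,$$
because $\operatorname{tr}V_R\le1$ and $\operatorname{tr}V_R^k\le(r/2)^k$ for $k\ge2$.

The $(i,j)$ entry of the adjugate of $1-wX_R$ has a similar expansion, with an additional path from $i$ to $j$. Its second moment is
$$\lesssim\sum_{k\ge0}|w|^{2k}(V_R^k)_{ij}\le2e^\lambda.$$
So the norm of the adjugate is at most $n^2$, except with probability $O(n^{-2})$.

The function $\ln|f|$ is subharmonic and vanishes at $0$, so its integral over the disc $|w|^2\le1/r$ is non-negative. Hence
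$$\mathbb E\int\ln_-|f|\le\mathbb E\int\ln_+|f|\lesssim1,\qquad\text{and}\qquad\int\mathbb P\big(|f(w)|<1/n\big)\,dw\lesssim\frac1{\ln n}.$$
Putting $z=1/w$, we conclude that
$$\int_{r\le|z|^2\le1/r}\mathbb P\big(\|(X_R-z)^{-1}\|>n^4\big)\,dz\longrightarrow0,\tag{16}$$
where a singular matrix is considered to have an inverse of infinite norm.

*Step 2: adding the dense blocks.* Let $Y_a$ be the square submatrix of $Y$ with rows $R\cup I_1\cup\dots\cup I_a$ and columns $R\cup I_{\pi(1)}\cup\dots\cup I_{\pi(a)}$. Thus $Y_0=X_R-z$, and $Y_N$ is $Y$ up to permutations. Uniformly in $z$, we have $\|Y\|\le n$ except with probability $O(1/n)$.

Suppose that $\|Y_{a-1}^{-1}\|\le n^\gamma$. The Schur complement $S_a$ of $Y_{a-1}$ in $Y_a$ is the block $X_{I_a\times I_{\pi(a)}}$ plus a matrix that depends only on the other entries. If $\|Y\|\le n$, then $\|S_a\|\le n+n^{\gamma+2}$.

Condition on the other entries, and apply Lemma 6.1 to $\sqrt{n/\delta}\,S_a$ with $L=n^{\gamma+4}$. Outside an event of probability $O(n^{-1/2})$, we get $\|S_a^{-1}\|\le n^{30(\gamma+4)}$. The block inversion formula then gives
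$$\|Y_a^{-1}\|\le n^\gamma+(1+n^{\gamma+1})^2\,\|S_a^{-1}\|\le n^{32\gamma+123}.$$
Start from (16) and repeat this step $N\le1/c_2$ times. We obtain an exponent $\nu$ that depends only on $r$. ∎
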